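\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ii}{\mathrm i}
\newcommand{\Sp}{\mathcal S_0}
\newcommand{\Fc}{F^{\rm core}}
\newcommand{\Fw}{F^{\rm wall}}
\newcommand{\Ff}{F^{\rm far}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{\textbf{#1}}}

\title{Branching versus vortices in a two-dimensional frustrated spin system: The full scaling law and the sharp phase boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

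\begin{document}
\maketitle

\begin{abstract}
We consider the helimagnetic $J_1$-$J_3$ model on a square lattice with ferromagnetic boundary values on one side. We prove, for all values of the parameters, the scaling law for the minimal energy conjectured by Ginster, Koser and Zwicknagl. Near the helimagnetic/ferromagnetic transition point we also determine the exact leading-order term, provided that the sample is large compared with the pitch of the helix. It is the smaller of two quantities: the energy of a new branching pattern, whose constant is explicit, and the energy of a row of vortices, whose constant is given by a parameter-free lattice problem. Mixing the two structures gains nothing to leading order, and the density of vortices in minimizers jumps at a sharp threshold.
\end{abstract}

\section{Introduction}

We are interested in the patterns by which a frustrated magnet adjusts to boundary values that are incompatible with its ground states. Let $\Omega=[0,1)^2$, and let $u\colon\Omega\cap\eps\Z^2\to\mathbb S^1$, $u_{i,j}=u(i\eps,j\eps)$, be a spin field. In the $J_1$-$J_3$ model, nearest neighbors interact ferromagnetically with strength $4(1-\delta)$, and second neighbors in rows and columns interact antiferromagnetically with strength one. Up to normalization and boundary terms, the energy is
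\begin{equation}\label{eq:E}
E_{\eps,\delta}(u)=\frac{\eps^2}{2}\sum|u_{i,j}-2(1-\delta)u_{i+1,j}+u_{i+2,j}|^2+\frac{\eps^2}{2}\sum|u_{i,j}-2(1-\delta)u_{i,j+1}+u_{i,j+2}|^2 ,
\end{equation}
where the sums run over the triples of sites contained in $\Omega$. For $\delta\in(0,1)$ the ground states are helices that turn by $\pm\arccos(1-\delta)$ per lattice step in each direction. The walls between the four chiralities were analyzed in \cite{CS,CFO}. Following Ginster, Koser and Zwicknagl \cite{GKZ}, we require $u$ to be constant on the left side of $\Omega$. The spin field may then stay constant, it may form chirality domains that refine towards the boundary, or it may create vortices.

\medskip
{\bf Scaling laws.} These three options lead to the upper bound $\min E_{\eps,\delta}\le Cs(\eps,\delta)$ of \cite{GKZ}, where
\begin{equation}\label{eq:s}
s(\eps,\delta)=\min\Big\{\delta^2,\ \eps\delta^{3/2}\Big(\Big|\ln\frac{\eps}{\delta^{1/2}}\Big|+1\Big),\ \eps\delta^{1/2}\Big\}.
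\end{equation}
A matching lower bound is shown there if $\delta$ is bounded away from zero, if $\eps\ge\delta$, and more generally if minimizers have no vortices. The general case was left as a conjecture. For a continuum model on gradient fields the scaling law is due to Ginster and Zwicknagl \cite{GZ}. Recently, Ginster \cite{G} treated a continuum model that allows for vortices. He proved matching bounds up to multiplicative constants, also for rotating boundary values, and expressed the expectation that his technique can be adapted to the lattice. Our first result, Theorem \ref{thm:scaling}, proves the conjecture for the lattice model. As in \cite{G}, the proof uses Stokes' formula to show that a small number of vortices cannot prevent branching.

\medskip
{\bf Sharp asymptotics.} A scaling law locates the passage from branching to vortices only up to a constant factor in $\ln(1/\eps)$, and it does not say whether a mixture is better than both pure structures. Our main result, Theorem \ref{thm:sharp}, answers both questions. As $\delta\to0$ and $\eps/\sqrt\delta\to0$, at arbitrary rates,
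\[
\min E_{\eps,\delta}=(1+o(1))\,\eps\sqrt{2\delta}\,\min\Big\{\frac83\,\delta\log_2\frac{\sqrt\delta}{\eps},\ \frac{\kappa}{2\pi}\Big\},
\]
where $\kappa$ is the least energy per unit degree of a spin field on a half-plane at $\delta=0$. To our knowledge, the leading constant was not known even for the vortex-free continuum model.

The branching constant comes from an exactly solvable problem for functions $\varphi$ with $\nabla\varphi\in\{\pm1\}^2$ that vanish on $\{x=0\}$. If one counts the kinks of $\varphi$ on horizontal and vertical lines, then the optimal cost is one per unit length of the boundary and per doubling of $x$. The lower bound combines a monotonicity formula for vertical slices with a count of zeros on horizontal slices. If vortices screen a fraction $m$ of the incompatibility, this bound loses at most the factor $1-m$. This is why mixtures do not help.

Since the work of Kohn and M\"uller \cite{KM}, branching has mostly been studied through scaling laws. Finer results for other models include asymptotic self-similarity \cite{Conti}, the existence of an asymptotic energy constant \cite{OV}, and explicit minimizers of a branched transport functional \cite{Gol}. Minimizers of a weighted interface length under the constraint $\nabla\varphi\in\{\pm1\}^2$ are shown to exist in \cite{CC}. For vortex walls in the physics of helimagnets, see \cite{LNP}.

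\medskip
{\bf Outline.} Section \ref{sec:model} contains the setting and the main results, and Section \ref{sec:prelim} contains auxiliary results on walls and vortex cores. The scaling law is proven in Section \ref{sec:scaling} and the sharp asymptotics in Section \ref{sec:sharp}.

\section{The mathematical model and main results}\label{sec:model}

\subsection{Notation}
For $\eps\in(0,1/2)$ and $\delta\in(0,1)$ we set
\[
N=\lceil1/\eps\rceil\ge3,\qquad \theta=\arccos(1-\delta),\qquad X=N\theta .
\]
Thus $\theta$ is comparable to $\sqrt\delta$, and $\theta/\sqrt{2\delta}\to1$ as $\delta\to0$. We identify $\Omega\cap\eps\Z^2$ with $\Lambda=\{0,\dots,N-1\}^2$, which is a subset of the half-plane $\HH=\{(i,j)\in\Z^2:i\ge0\}$. Distances in $\Z^2$ refer to the maximum norm. We regard $\mathbb S^1$ as a subset of $\mathbb C$ and rotate the boundary value to $1$. The sets of spin fields on $\Lambda$ and on $\HH$ with $u_{0,\cdot}=1$ are denoted by $\Sp$ and $\Sp(\HH)$. Unless stated otherwise, $c$ and $C$ are positive universal constants, and $C_\eta$ depends only on $\eta$.

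\subsection{Spin fields, angles and vortices}
Define $a_{i,j},b_{i,j}\in[-\pi,\pi)$ by $u_{i+1,j}=e^{\ii a_{i,j}}u_{i,j}$ and $u_{i,j+1}=e^{\ii b_{i,j}}u_{i,j}$. The vorticity and the set of vortices are
\[
\mu_{i,j}=\frac1{2\pi}(a_{i,j}+b_{i+1,j}-a_{i,j+1}-b_{i,j})\in\{-1,0,1\},\qquad V=V(u)=\{\mu\ne0\}.
\]
Since $b_{0,j}=0$, we have the discrete Stokes formula
\begin{equation}\label{eq:stokes}
b_{i,j}=\sum_{l<i}\big(2\pi\mu_{l,j}+a_{l,j+1}-a_{l,j}\big).
\end{equation}

\subsection{Reformulation of the energy}
A \emph{triple} consists of three consecutive sites in a row or column. If its two angles are $a$ and $a'$, its energy is
\begin{equation}\label{eq:e}
e_\theta(a,a')=\tfrac12|e^{-\ii a}-2\cos\theta+e^{\ii a'}|^2=\tfrac12(\cos a+\cos a'-2\cos\theta)^2+\tfrac12(\sin a-\sin a')^2 .
\end{equation}
Let $f_\theta(z)$ be the total energy of the (at most two) triples that start at $z$. For a set of sites $W$ and a weight $\zeta$ we write
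\[
F_\theta(u,W)=\sum_{z\in W}f_\theta(z),\qquad F_\theta[\zeta]=\sum_z\zeta(z)f_\theta(z),\qquad \mu[\zeta]=\sum_z\zeta(z)\mu_z ,
\]
and we omit $W$ if it is the whole domain. Then $E_{\eps,\delta}(u)=\eps^2F_\theta(u)$.

These definitions also make sense on $\HH$ and for $\theta=0$. By Lemma \ref{lem:coercive} below, $\#V(u)\le CF_0(u)$ for $u\in\Sp(\HH)$. Hence a field of finite energy has a degree $\deg u=\sum_z\mu_z$, and the \emph{core constant}
\begin{equation}\label{eq:kappa}
\kappa=\inf\Big\{\frac{F_0(u)}{|\deg u|}:\ u\in\Sp(\HH),\ F_0(u)<\infty,\ \deg u\neq0\Big\}
\end{equation}
is positive. The standard fields of Section \ref{sec:prelim} show that it is finite.

\subsection{Main results}

\begin{theorem}[Scaling law]\label{thm:scaling}
There are $c,C>0$ such that for all $(\eps,\delta)\in(0,1/2)\times(0,1)$
\[
c\,s(\eps,\delta)\le\min_{\Sp}E_{\eps,\delta}\le C\,s(\eps,\delta).
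\]
\end{theorem}
\begin{proof}
The upper bound is part (i) of the scaling theorem in \cite[Section 2.6]{GKZ}. The lower bound is Proposition \ref{prop:scaling}, multiplied by $\eps^2$.
\end{proof}

\begin{theorem}[Sharp asymptotics and phase boundary]\label{thm:sharp}
Along every sequence of parameters with $\delta\to0$ and $\eps/\sqrt\delta\to0$,
\begin{equation}\label{eq:sharp}
\min_{\Sp}E_{\eps,\delta}=(1+o(1))\,\eps\sqrt{2\delta}\,\min\Big\{\frac83\,\delta\log_2\frac{\sqrt\delta}{\eps},\ \frac{\kappa}{2\pi}\Big\}.
\end{equation}
Assume in addition that $\delta\log_2(1/\eps)\to\lambda\in[0,\infty]$, and set $\lambda_c=3\kappa/(16\pi)$. Then the following holds for minimizers $u$.
\begin{itemize}
\item[(i)] If $\lambda<\lambda_c$, then $\#V(u)=o(\sqrt\delta/\eps)$.
\item[(ii)] If $\lambda>\lambda_c$, then $\#V(u)\ge(1-o(1))\sqrt{2\delta}/(2\pi\eps)$.
\end{itemize}
\end{theorem}
\begin{proof}
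This follows from Propositions \ref{prop:upper}, \ref{prop:core} and \ref{prop:wall}, see Section \ref{sec:conclusion}.
\end{proof}

\begin{remark}
The lower bound of Theorem \ref{thm:scaling} holds on every subset of $\Sp$. It therefore also completes the partial scaling law for the periodic problem in \cite[Section 5.3]{GKZ}.
\end{remark}

\begin{remark}
The number in (ii) corresponds to one vortex per turn of the helix along the boundary. We do not compute the numerical value of $\kappa$, and in (i) we do not claim that there are no vortices at all. The complementary regime, in which $\eps/\sqrt\delta$ has a positive finite limit, is that of the $\Gamma$-convergence result in \cite{GKZ}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\textbf{One-dimensional estimates.} We first compare $e_\theta$ with a double-well energy.

\begin{lemma}\label{lem:coercive}
For $0\le\theta\le1/2$ and $a,a'\in[-\pi,\pi]$,
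\begin{equation}\label{eq:coercive}
c\,e_\theta(a,a')\le(a^2-\theta^2)^2+(a'^2-\theta^2)^2+(a-a')^2\le C\,e_\theta(a,a').
\end{equation}
The first inequality holds for all real $a,a'$. Every vortex cell has an edge such that all triples containing this edge have energy at least $c$. In particular $\#V\le CF_\theta(u)$. If $\theta>0$ and $u\in\Sp$, then for $i<N$
\begin{equation}\label{eq:horizontal}
\sum_{l<i}\sum_j|a_{l,j}|\le2\theta iN+C\theta^{-3}F_\theta(u).
\end{equation}
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:e} and $|\cos a-\cos\theta|\le|a^2-\theta^2|/2$. If $|a|,|a'|\le1$, the second term in \eqref{eq:e} controls $(a-a')^2$ and hence $(\cos a-\cos a')^2$. Together with the first term it then controls $(\cos a-\cos\theta)^2\ge c(a^2-\theta^2)^2$, and likewise for $a'$. If $\max\{|a|,|a'|\}>1$, then $\cos a+\cos a'\le1+\cos1<2\cos\frac12$, so that $e_\theta\ge c$. This proves \eqref{eq:coercive}. One of the four angles of a vortex cell has modulus at least $\pi/2$, which gives the second claim. Finally, \eqref{eq:horizontal} follows from $|a|\le2\theta+C\theta^{-3}(a^2-\theta^2)^2$.
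\end{proof}

The next lemma says that a change of chirality costs $\frac43\theta^3$. This is due to Cicalese and Solombrino \cite{CS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:1d}
Fix $M>0$. Consider a sequence of chains $a_0,\dots,a_r\in[-\pi,\pi]$ with $\theta\to0$, $r\theta\to\infty$ and $\sum_{l<r}e_\theta(a_l,a_{l+1})\le M\theta^3$. Then a subsequence of the functions $p(t)=a_{\lfloor rt\rfloor}/\theta$ converges in $L^1(0,1)$ to a function with values $\pm1$ and at most $3M/4$ jumps.
\end{lemma}
\begin{proof}
By \eqref{eq:coercive}, $\int(p^2-1)^2\le CM/(r\theta)\to0$, and consecutive values $p_1,p_2$ of $p$ differ by at most $C\sqrt{M\theta}\to0$. Fix $\eta>0$. If $p_1$ or $p_2$ lies in $[-1+\eta,1-\eta]$, then \eqref{eq:e} and Young's inequality give
\[
e_\theta(\theta p_1,\theta p_2)\ge(1-o(1))\,\theta^3\Big|\int_{p_1}^{p_2}(1-s^2)\,ds\Big| .
\]
Each crossing of $[-1+\eta,1-\eta]$ therefore costs at least $(\frac43-C\eta-o(1))\theta^3$. For small $\eta$ there are eventually at most $3M/4$ crossings. Between crossings, $p$ has a fixed sign outside the set $\{|p|\le1-\eta\}$, whose measure tends to zero. It remains to choose a subsequence along which the positions of the crossings converge.
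\end{proof}

\textbf{Two characterizations of $\kappa$.} Fix a smooth nondecreasing function $h$ with $h=0$ on $(-\infty,-1]$ and $h=1$ on $[1,\infty)$. Let $U(x,y)=\exp(2\pi\ii\,h(y/x))$ for $x>0$, and $U=1$ for $x\le0$. We call $v\in\Sp(\HH)$ \emph{standard} if $v=U(\cdot-z_*)^d$ outside a finite set, for some $z_*\in\HH$ and $d\in\Z$. Then $f_0(z)=O(|z|^{-4})$, so $v$ has finite energy, and $\deg v=d$. Let $\kappa_{\rm st}$ be the infimum in \eqref{eq:kappa} over standard fields. For $R\ge1$ let
\[
\kappa_R=\inf\Big\{\frac{F_0[\zeta]}{|\mu[\zeta]|}:\ u\in\Sp(\HH),\ \zeta>0\text{ summable},\ \ln\zeta\text{ is }\tfrac1R\text{-Lipschitz},\ \mu[\zeta]\neq0\Big\}.
\]
The first constant arises in the upper bound and the second in the lower bound.

\begin{lemma}\label{lem:kappa}
We have $\kappa=\kappa_{\rm st}=\lim_{R\to\infty}\kappa_R$.
\end{lemma}
\begin{proof}
The numbers $\kappa_R$ are nondecreasing in $R$. Taking $\zeta=e^{-|z|/R'}$ with $R'\to\infty$ shows that $\kappa_R\le\kappa\le\kappa_{\rm st}<\infty$. We have to prove $\kappa_{\rm st}\le\lim\kappa_R$.

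Let $u\in\Sp(\HH)$, and let $S$ be a large integer. A side or corner of a lattice rectangle $Q\subset\HH$ is called \emph{free} if it is not contained in $\{i=0\}$. We write $\mu(Q)$ for the total vorticity of the cells in $Q$.

\step{Step 1. Extension from a rectangle.} Let $Q$ have side lengths in $[S,3S]$. Let $\Gamma$ and $\Gamma_0$ be the sets of sites within distance $2$ of its free sides and of its free corners, respectively. Put
\[
d=\mu(Q),\qquad \gamma=\gamma(Q)=SF_0(u,\Gamma)+S^2F_0(u,\Gamma_0).
\]
We claim that
\begin{equation}\label{eq:extension}
|d|\le CS^{1/2}\gamma^{1/4}\qquad\text{and}\qquad\kappa_{\rm st}|d|\le F_0(u,Q)+C(\gamma+\sqrt\gamma).
\end{equation}
By \eqref{eq:coercive} and H\"older's inequality, the moduli of the angles along $\partial Q$ add up to at most $CS^{1/2}\gamma^{1/4}$. This gives the first estimate.

If all four sides are free, we translate $Q$ together with $u|_Q$ so that its left side lies on $\{i=3S\}$, and we rotate the spins so that $u=1$ at the lower left corner. In either case let $\tilde u=u\circ\Pi$, where $\Pi$ is the coordinatewise projection onto $Q$. This field has no vortices outside $Q$. Let $z_*$ be a site closest to the center of $Q$, and let $U_*=U(\cdot-z_*)^d$. The angles of $\tilde u$ and the increments of a continuous local phase of $U_*$ both have circulation $2\pi d$ along $\partial Q$. Their difference is therefore the discrete gradient of a function $\psi$, and $\tilde u=U_*e^{\ii\psi}$ on $\partial Q$ and outside $Q$. We normalize $\psi=0$ at the lower left corner. Then
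\[
|\psi|\le CS^{1/2}\gamma^{1/4},
\]
and $\psi=0$ on $\{i=0\}$ if the left side of $Q$ is not free.

Take a cutoff $\chi$ with $|\nabla^k\chi|\le CS^{-k}$ for $k=1,2$ that equals $1$ within distance $S$ of $Q$ and $0$ beyond distance $2S$. Set $v=u$ in $Q$ and $v=U_*e^{\ii\chi\psi}$ elsewhere. This is a standard field of degree $d$. To bound its energy, we sum $a^4+a'^4+(a-a')^2$ over the triples not contained in $Q$.
\begin{itemize}
\item For $\tilde u$ we only need the triples within distance $3S$ of $Q$. Copies of triples in a free side contribute at most $CSF_0(u,\Gamma)$. Every other nonconstant triple has one zero angle, and its other angle is an angle of $u$ next to a free side. Each such angle occurs once, except that angles at free corners occur up to $CS$ times. By the Cauchy--Schwarz inequality, these triples contribute at most $C(SF_0(u,\Gamma))^{1/2}+CSF_0(u,\Gamma_0)^{1/2}\le C\sqrt\gamma$.
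\item For the phase of $U_*$ the whole sum is at most $C(d^4+d^2)S^{-2}\le C\gamma$.
\item The cutoff produces, on at most $CS^2$ sites, additional terms of size $S^{-4}\psi^4$, $S^{-4}\psi^2$ and $S^{-2}|\nabla\psi|^2$. Their sum is at most $C(\gamma+\sqrt\gamma)$, by the bound on $\psi$ and because $\sum|\nabla\psi|^4\le C\gamma$ on these sites.
\end{itemize}
This proves \eqref{eq:extension}.

\step{Step 2. Choice of the contour.} Fix $\eta\in(0,1/10)$ and $D\ge2$. Let $\Ff$ be defined like $F_0$, but with $f_0(z)$ replaced by zero if $\dist(z,V)<D$. Let $Q$ have side lengths in $[S,2S]$, and let its left side lie in $\{i=0\}$ or in $\{i\ge S\}$. Let $\Sigma$ be the set of sites within distance $2\eta S$ of its free sides, $Q^+=Q\cup\Sigma$, and $T=F_0(u,Q^+)$. We claim that for $S\ge S_0(\eta,D)$
\begin{equation}\label{eq:cell}
\kappa_{\rm st}|\mu(Q)|\le F_0(u,Q)+CF_0(u,\Sigma)+C\eta T+C_\eta\Ff(u,Q^+).
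\end{equation}
We may assume $\mu(Q)\ne0$, so that $T\ge c$. Move the free sides outwards by independent, uniformly distributed integers in $[0,\eta S]$. The new rectangle $Q'$ satisfies
\[
|\mu(Q')-\mu(Q)|\le CF_0(u,\Sigma),\qquad F_0(u,Q')\le F_0(u,Q)+F_0(u,\Sigma).
\]
A given site belongs to $\Gamma(Q')$ with probability at most $C/(\eta S)$, and to $\Gamma_0(Q')$ with probability at most $C/(\eta S)^2$.

If $T\ge S^{3/4}$, choose $Q'$ with $\gamma(Q')\le C_\eta T$. Then $|\mu(Q')|\le C_\eta S^{1/2}T^{1/4}\le C_\eta S^{-1/16}T\le\eta T$, and \eqref{eq:cell} follows.

If $T<S^{3/4}$, at most $CS^{3/4}$ vortices can come within distance $D$ of $\Gamma(Q')$. The probability that one of them does is at most $CDS^{3/4}/(\eta S)\le1/2$. By Markov's inequality there is a $Q'$ with $\gamma(Q')\le C_\eta\Ff(u,Q^+)$. Now \eqref{eq:cell} follows from \eqref{eq:extension} and $\sqrt\gamma\le\eta+\gamma/\eta\le C\eta T+\gamma/\eta$.

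\step{Step 3. Summation.} Let $R\ge\max\{S/\eta,D\}$, and let $\zeta$ be admissible for $\kappa_R$. Cut $\HH$ along the lines $i=s+\nu S$, $\nu\ge1$, and $j\in s'+S\Z$. On each $Q^+$ the weight varies at most by a factor $1+C\eta$, and the sets $Q^+$ have bounded overlap. On average over $s,s'\in\{0,\dots,S-1\}$, a site belongs to at most $C\eta$ of the sets $\Sigma$. We multiply \eqref{eq:cell} by a value of $\zeta$ in $Q$, sum over $Q$ and average. This gives
\begin{equation}\label{eq:nearfar}
\kappa_{\rm st}|\mu[\zeta]|\le(1+C\eta)F_0[\zeta]+C_\eta\Ff[\zeta].
\end{equation}

\step{Step 4. Removing the far energy.} The weight $\zeta'=\zeta e^{-\dist(\cdot,V)/D}$ is admissible for $\kappa_{D/2}$, and $\mu[\zeta']=\mu[\zeta]$. Hence
\[
(1-e^{-1})\Ff[\zeta]\le F_0[\zeta]-F_0[\zeta']\le F_0[\zeta]-\kappa_{D/2}|\mu[\zeta]| .
\]
We insert this into \eqref{eq:nearfar}, divide by $|\mu[\zeta]|$ and take the infimum over $u$ and $\zeta$. We obtain
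\[
\kappa_{\rm st}\le(1+C\eta)\kappa_R+C_\eta(\kappa_R-\kappa_{D/2}).
\]
Since $C_\eta$ does not depend on $D$, the claim follows by letting $R\to\infty$, then $D\to\infty$, and finally $\eta\to0$.
\end{proof}

\section{Proof of the scaling law}\label{sec:scaling}

This section uses only Lemma \ref{lem:coercive}. The reduction to vertical slices follows \cite{GZ,GKZ}.

\begin{proposition}[Lower bound]\label{prop:scaling}
For all $N\ge3$, $\theta\in(0,\pi/2)$ and $u\in\Sp$,
\[
F_\theta(u)\ge c\min\{N^2\theta^4,\ N\theta^3(1+|\ln X|),\ N\theta\}.
\]
\end{proposition}
\begin{proof}
Write $F=F_\theta(u)$. The column $i=0$ alone gives $F\ge cN\theta^4$, which settles the case $\theta\ge1/2$. We may thus assume $\theta\le1/2$ and $F\le c_0N\theta$. The small constant $c_0$ and a large integer $k$ are fixed in Step 1.

\step{Step 1. Small averages.} Consider a column $i$ with $\max\{1,F/(N\theta^4)\}\le i\le N/(2k)$, and let $r=ki$. By \eqref{eq:stokes}, \eqref{eq:horizontal} and $\#V\le CF$,
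\[
\sum_{j=0}^{N-1-r}\Big|\sum_{l=j}^{j+r-1}b_{i,l}\Big|\le4\theta iN+C\theta^{-3}F+CrF\le C\Big(\frac1k+c_0\Big)r\theta N\le\frac18r\theta N
\]
for suitable $k$ and $c_0$. There are $N-r\ge N/2$ values of $j$. For at least $N/4$ of them, the average of $b_{i,j},\dots,b_{i,j+r-1}$ therefore has modulus less than $\theta/2$.

\step{Step 2. Energy of a column.} We show that each such string has energy at least $c\min\{r\theta^4,\theta^3\}$. If all its angles have modulus at most $3\theta/4$, this follows from \eqref{eq:coercive}. Otherwise, up to a change of sign, it contains an angle above $3\theta/4$ and an angle below $\theta/2$. Let $g$ be the truncation to $[\theta/2,3\theta/4]$. It suffices to show
\[
e_\theta(b,b')\ge c\theta^2|g(b)-g(b')| .
\]
Suppose $g(b)<g(b')$, so that $b<3\theta/4$ and $b'>\theta/2$. If $b\ge0$, then $e_\theta\ge c(\theta^4+(b-b')^2)\ge c\theta^2|b-b'|$. If $b<0$, then $e_\theta\ge c\theta^2$. In both cases the estimate holds.

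Every triple belongs to at most $r$ strings. Hence column $i$ has energy at least $cN\min\{\theta^4,\theta^3/i\}$.

\step{Step 3. Conclusion.} For the omitted small indices $i$, including $i=0$, the terms $N\theta^4$ add up to at most $F+N\theta^4\le CF$. Consequently,
\[
CF\ge N\int_0^{N/(2k)}\min\{\theta^4,\theta^3/x\}\,dx\ge\frac{N\theta^3}{2k}\int_0^X\min\{1,1/\xi\}\,d\xi=\frac{N\theta^3}{2k}\min\{X,1+|\ln X|\}.\qedhere
\]
\end{proof}

\section{Proof of the sharp asymptotics}\label{sec:sharp}

Throughout this section $\theta\to0$ and $X\to\infty$. With
\[
A=\frac{\kappa}{2\pi}N\theta\qquad\text{and}\qquad B=\frac43N\theta^3\log_2X,
\]
formula \eqref{eq:sharp} reads $\min_{\Sp}F_\theta=(1+o(1))\min\{A,B\}$.

A \emph{sawtooth} is a continuous, piecewise affine function of one variable with slopes $\pm1$ and finitely many kinks. A Lipschitz function $\varphi$ on a rectangle is \emph{admissible} if almost all of its horizontal and vertical slices are sawtooth functions. All its slices are then $1$-Lipschitz. If $K(x)$ and $H(y)$ are the numbers of kinks of $\varphi(x,\cdot)$ and $\varphi(\cdot,y)$, we set
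\[
P(\varphi)=\int K(x)\,dx+\int H(y)\,dy .
\]
Up to a constant factor, this is the limit functional of \cite{CFO}. For piecewise affine $\varphi$, each edge contributes the sum of its horizontal and vertical extents.

\subsection{Upper bound}

\begin{proposition}[Upper bound]\label{prop:upper}
We have $\min_{\Sp}F_\theta\le(1+o(1))\min\{A,B\}$.
\end{proposition}
\begin{proof}
Fix $\eta>0$.

\medskip
\textbf{Branching-type construction.} We use the variables $(x,y)=\theta(i,j)\in[0,X]^2$. We first build a piecewise affine function $\varphi$ with $\nabla\varphi\in\{\pm1\}^2$ that is $X$-periodic in $y$.

\step{Step 1. The refinement rule.} At each of the abscissas $x=2^{-l}X/6$ used below, the profile $\varphi(x,\cdot)$ consists of monotone pieces of four types. The long types $L^+$ and $L^-$ have range $[-x,x]$. The short types $S^+$ and $S^-$ have ranges $[0,x]$ and $[-x,0]$, respectively. Short pieces come in adjacent pairs of the same type that meet at height $0$. At $x=X/6$ we start with the period $L^-S^+S^+L^-$, which runs through the heights $-x,x,0,x,-x$.

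Suppose that the profile at $x=2T$ is given. For $x\in[T,2T]$ put $s=\varphi(2T,y)$ and $t=2T-x$, and define
\[
\varphi(x,y)=\begin{cases}
s\mp t&\text{on a piece }S^\pm,\\
\min\{s+t,\ T-t+|s-T|\}&\text{on a piece }L^-,\\
\max\{s-t,\ t-T-|s+T|\}&\text{on a piece }L^+.
\end{cases}
\]
At endpoints with $s=\pm2T$ all formulas give $\pm x$, and at endpoints with $s=0$ the same formula applies on both sides. So $\varphi$ is continuous, and $\nabla\varphi\in\{\pm1\}^2$. We label each piece of $\varphi(T,\cdot)$ with the sign of $\partial_x\varphi$ immediately to its right. Up to the order of the new pieces, the result is
\[
S^\pm\to L^\pm,\qquad L^-\to L^-S^+S^+,\qquad L^+\to L^+S^-S^- .
\]
Thus the new profile has the required form. If there are $\nu$ long and $\nu$ short pieces per period at $2T$, there are $2\nu$ of each at $T$. So the two numbers always agree, and $X=4T\nu+2T\nu=6T\nu$.

We apply the rule as long as $T\ge1$. To the right of $X/6$ and to the left of the last profile, we extend $\varphi$ with $\partial_x\varphi=1$.

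\step{Step 2. Counting interfaces.} In the strip $T<x\le2T$, the endpoints of the pieces give $2\nu$ horizontal edges, each of cost $T$. A piece $L^-$ gives the horizontal edge $\{s=T\}$ of cost $T$ and the diagonal edge $\{s+t=T\}$ of cost $2T$. It also gives the vertical edge $\{t=0,\ s\ge T\}$ of cost $T$. The same count holds for $L^+$, and short pieces give no further edges. The strip therefore costs $2\nu T+4\nu T=X$, apart from the line $x=X/6$, which costs at most $X$. Hence
\[
P(\varphi)\le X\log_2X+CX\qquad\text{on }[0,X]^2 .
\]
There are at most $CX$ vertices, and $|\varphi|\le C$ for $0\le x\le2$. Moreover, the edges in $\{x\ge T\}$ lie on lines on which $x$, $y$ or $x\pm y$ is a constant in $T\Z$.

\step{Step 3. Smoothing.} The functional $\frac12\int_\R((g'^2-1)^2+g''^2)$ takes the value $\frac43$ for $g'=\tanh$. By truncation we find a smooth even $g$, equal to $|\cdot|$ outside a bounded interval, for which its value is at most $\frac43+\eta$.

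Near an edge, $\varphi$ is the sum of an affine function and $\pm|\xi|$, where $\xi$ is one of $x,y,x\pm y$ up to a constant. We replace $|\xi|$ by $g(\xi)$. By Step 2, the modifications along different edges do not overlap outside a $C_\eta$-neighborhood of the vertices and of $\partial[0,X]^2$. This neighborhood has area at most $C_\eta X$. There we use a mollification of $\varphi$ at scale one, and we join the two functions by a cutoff at scale one. Finally, we multiply by a cutoff in $x$ that vanishes at $0$ and equals $1$ for $x\ge1$. The resulting function $\Phi$ has derivatives of orders one to three bounded by $C_\eta$.

Let $u_{i,j}=e^{\ii\Phi(\theta i,\theta j)}$. Outside a set of area $C_\eta(P(\varphi)+X)$ we have $f_\theta=0$. On this set, Taylor expansion of \eqref{eq:e} gives
\[
\theta^{-4}f_\theta\le\tfrac12\big((\Phi_x^2-1)^2+\Phi_{xx}^2+(\Phi_y^2-1)^2+\Phi_{yy}^2\big)+C_\eta\theta .
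\]
Comparing the sum with the integral, we obtain
\[
F_\theta(u)\le\theta^2\big((\tfrac43+\eta+C_\eta\theta)P(\varphi)+C_\eta X\big)\le(1+\eta+o(1))B .
\]

\medskip
\textbf{Vortex structure.} By Lemma \ref{lem:kappa} there is a standard field $v$ of degree $d\ne0$ with $F_0(v)\le(1+\eta)\kappa|d|$. After conjugation and translation, $d>0$ and $z_*=(i_*,0)$. In the rest of this proof, constants may depend on $v$ and $\eta$.

Let $\ell=2\pi d/\theta$ and $y_\nu=\lfloor\nu\ell\rfloor$. For small $\theta$ we have $v_{i,j}=1$ whenever $i\le\ell/4\le|j|$. On the strip $i\le\ell/4$, the field $\prod_\nu v_{i,j-y_\nu}$ therefore consists of non-interacting copies of $v$. For $\ell/10\le x\le\ell/4$ it has the smooth phase
\[
\Psi(x,y)=2\pi d\Big(\nu+h\Big(\frac{y-y_\nu}{x-i_*}\Big)\Big),\qquad|y-\nu\ell|\le\ell/2 .
\]
This phase satisfies $|\Psi-\theta(x+y)|\le C$, $|\nabla\Psi|\le C\theta$ and $|\nabla^2\Psi|\le C\theta^2$. We interpolate from $\Psi$ to $\theta(x+y)$ by a smooth cutoff between $x=\ell/8$ and $x=\ell/5$, and we use the helix $e^{\ii\theta(i+j)}$ further to the right.

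The helix has no energy, and $f_\theta\le C\theta^4$ in the interpolation layer. To the left of the layer we use $e_\theta\le(1+\eta)e_0+C\theta^4$. At most $N/\ell+2$ copies meet $\Lambda$, so
\[
F_\theta(u)\le(1+\eta)^2\kappa d\,(N/\ell+2)+C\theta^4\ell N=\big((1+\eta)^2+o(1)\big)A .
\]
Since $\eta$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Lower bound}

Given $\tau\in(0,1]$, we call a triple a \emph{core triple} if one of its angles has modulus at least $\tau$. We split
\[
F_\theta=\Fc+\Fw,
\]
where $\Fc$ is the energy of the core triples. For $\theta\le\tau/2$, Lemma \ref{lem:coercive} shows that a core triple has energy at least $c\tau^4$, and that
\begin{equation}\label{eq:Vcore}
\#V\le C\Fc
\end{equation}
with $C$ independent of $\tau$. The two parts of the energy are linked by the net vorticity
\[
\mathcal M_R(u)=\sup\big\{\mu[\zeta]:\ |\zeta|\le1,\ \zeta\text{ is }\tfrac1R\text{-Lipschitz},\ \zeta=0\text{ within distance $R$ of }\HH\setminus\Lambda\big\}\le\#V .
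\]

\subsubsection{The energy of the vortex cores}

\begin{proposition}\label{prop:core}
For every $\eta>0$ there are $R$ and $\tau$ such that, for all sufficiently small $\theta$ and all $u\in\Sp$,
\[
\Fc(u)\ge(1-\eta)\,\kappa\,\mathcal M_R(u).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:kappa}, choose $D$ with $\kappa_{D/2}\ge(1-\eta)\kappa$, and let $R\ge D/\eta$. Extend $u$ by $1$ to $\HH$. Let $\zeta$ be a test function for $\mathcal M_R$. Let $V'$ be the set of vortices in its support, which we may assume to be nonempty, and put $\omega=e^{-\dist(\cdot,V')/D}$. The weights $\zeta_\pm=(\eta+\max\{\pm\zeta,0\})\,\omega$ have $(2/D)$-Lipschitz logarithms, and $\mu[\zeta]=\mu[\zeta_+]-\mu[\zeta_-]$. Therefore
\[
(1-\eta)\kappa\,\mu[\zeta]\le F_0[\zeta_+]+F_0[\zeta_-]\le(1+2\eta)F_0[\omega].
\]
Triples not contained in $\Lambda$ contribute at most $C\,\#V'\sum_{|z|\ge R-2}e^{-|z|/D}$ to $F_0[\omega]$. Triples in $\Lambda$ that are not core triples contribute at most $C\tau^2D^2\#V'$. By \eqref{eq:Vcore}, both terms are at most $\eta\Fc$ if $R$ is large and $\tau$ is small. On core triples, $\sqrt{e_0}\le\sqrt{e_\theta}+\theta^2$ and $e_\theta\ge c\tau^4$, so $e_0\le(1+\eta)e_\theta$ for small $\theta$. Hence $F_0[\omega]\le(1+3\eta)\Fc$. The claim follows after renaming $\eta$.
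\end{proof}

\subsubsection{The sharp-interface problem}

For a $1$-Lipschitz function $f$ on a compact interval $I$ and $\rho\ge0$ let
\[
G_\rho(f)=\inf_\sigma\Big\{\int_I(1-\sigma f')\,dy+\rho\,\mathcal J(\sigma)\Big\},
\]
where $\sigma\colon I\to\{\pm1\}$ is piecewise constant with $\mathcal J(\sigma)$ jumps. For a sawtooth, this is a one-dimensional version of the $L^1$-TV functional studied in \cite{CE}, applied to $f'$. The choice $\sigma=f'$ shows that $G_\rho(f)\le\rho K$ if $f$ is a sawtooth with $K$ kinks.

\begin{lemma}\label{lem:flat}
Let $f$ be a sawtooth with $K$ kinks, let $g$ be $1$-Lipschitz, and let $\|f-g\|_\infty\le t\le\rho$. Then
\[
G_\rho(f)\le G_{\rho-t}(g)+t(K+2).
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be a competitor for $G_{\rho-t}(g)$. By approximation we may assume that it does not jump at a kink of $f$. Call a maximal interval on which $f$ is affine a facet, and call a facet \emph{reversed} if $\sigma=-f'$ on all of it. Two adjacent facets cannot both be reversed. Let $\nu$ be the number of reversed facets. Define $\tilde\sigma=-f'$ on them and $\tilde\sigma=f'$ elsewhere.

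On every facet, $\tilde\sigma$ is constant and agrees with $\sigma$ on some subinterval. Hence $\mathcal J(\tilde\sigma)\le\mathcal J(\sigma)$. Moreover, $\tilde\sigma$ does not jump at the ends of a reversed facet, so $\mathcal J(\tilde\sigma)\le K-2\nu+2$.

The reversed facets lie in at most $\nu$ maximal intervals $I'$ on which $\sigma$ is constant. On each of these, $|\int_{I'}\sigma(f'-g')|\le2t$. As both $1-\sigma f'$ and $1-\sigma g'$ are nonnegative,
\[
\int_I(1-\tilde\sigma f')\le\sum_{I'}\int_{I'}(1-\sigma f')\le\int_I(1-\sigma g')+2t\nu .
\]
Adding $\rho\mathcal J(\tilde\sigma)\le(\rho-t)\mathcal J(\sigma)+t(K-2\nu+2)$ gives the claim.
\end{proof}

The next estimate is the central step. For $m=0$ it matches the construction above.

\begin{proposition}\label{prop:cell}
Let $k\ge2$ be an integer, $x_0>0$ and $|m|\le1$. Let $\varphi$ be admissible on $[x_0,2^kx_0]\times I$, and assume that $|\varphi(x,y)-my|\le x$. Then
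\[
P(\varphi)\ge\big(k(1-|m|)-1\big)|I|-8\cdot2^kx_0 .
\]
\end{proposition}
\begin{proof}
We may assume $0\le m<1$ and $P(\varphi)<\infty$. Let $\phi=\varphi-my$. Let $Z(x)$ be the supremum of all $Z\ge0$ for which there are points $y_1<y_1'<\dots<y_Z<y_Z'$ with $\phi(x,y_\nu)>0>\phi(x,y_\nu')$ for all $\nu$. The function $Z$ is lower semicontinuous and finite almost everywhere.

\step{Step 1. Zeros are paid for by horizontal kinks.} We have $-1-m\le\partial_y\phi\le1-m$. Suppose $1\le Z(x)<\infty$. For small $t>0$, the function $\phi(x,\cdot)$ crosses $(-t,t)$ at least $Z(x)$ times downwards and at least $Z(x)-1$ times upwards. Hence
\[
\liminf_{t\to0}\frac{|\{y:|\phi(x,y)|<t\}|}{2t}\ge(Z(x)-1)\Big(\frac1{1+m}+\frac1{1-m}\Big)\ge2(Z(x)-1).
\]
The resulting bound is trivial if $Z(x)=0$. On the other hand, $|\{x:|\phi(x,y)|<t\}|\le2t(H(y)+1)$. By Fubini's theorem and Fatou's lemma,
\begin{equation}\label{eq:zeros}
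2\int Z\,dx\le\int H\,dy+|I|+2\cdot2^kx_0 .
\end{equation}

\step{Step 2. An upper bound for $G$.} Let $x\in[x_0,2^{k-1}x_0]$ be such that $f=\varphi(x,\cdot)$ is a sawtooth. Take an integer $p\ge1$, and let $t=x/p$ and $s\in(0,t)$. We apply Lemma \ref{lem:flat} successively to the slices at $x,\ x+s,\ x+s+t,\ \dots,\ x+s+(p-1)t$, with $\rho=2x-x'$ on the slice $x'$. On the last slice we use $G_\rho\le\rho K\le tK$. For almost every $s$ this gives
\[
G_x(f)\le t(K(x)+2)+t\sum_{l=0}^{p-1}\big(K(x+s+lt)+2\big).
\]
Averaging in $s$ and letting $p\to\infty$, we obtain
\begin{equation}\label{eq:Gupper}
G_x(f)\le\int_x^{2x}K\,dx'+2x .
\end{equation}

\step{Step 3. A lower bound for $G$.} Let $\sigma$ be a competitor for $G_x(f)$, and let $[y_\nu,y_\nu']$ be the maximal intervals on which $\sigma=-1$. Their number is at most $\mathcal J(\sigma)/2+1$. Put $s_\nu=\phi(x,y_\nu)-\phi(x,y'_\nu)-x$. We have
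\[
\int_I\sigma f'=\int_If'+2\sum_\nu\big(f(y_\nu)-f(y_\nu')\big).
\]
Here $\int_If'\le m|I|+2x$, and $f(y_\nu)-f(y'_\nu)\le s_\nu+x$ because $m\ge0$. Thus
\[
\int_I(1-\sigma f')+x\mathcal J(\sigma)\ge(1-m)|I|-4x-2\sum_\nu s_\nu .
\]
Since $|\phi(x,\cdot)|\le x$, we have $s_\nu\le\min\{\phi(x,y_\nu),-\phi(x,y'_\nu)\}\le x$. Consequently $\phi(x',y_\nu)>0>\phi(x',y_\nu')$ for $x<x'<x+s_\nu$. This shows $\sum_\nu s_\nu\le\int_x^{2x}Z\,dx'$.

\step{Step 4. Conclusion.} Together with \eqref{eq:Gupper}, Step 3 yields
\[
(1-m)|I|\le\int_x^{2x}(K+2Z)\,dx'+6x .
\]
This holds for almost every $x\in[x_0,2^{k-1}x_0]$, and by continuity for every such $x$. We sum over $x=x_0,2x_0,\dots,2^{k-1}x_0$ and use \eqref{eq:zeros}.
\end{proof}

We pass to general boundary values by the standard martingale argument, which shows that a Lipschitz function is almost affine at most scales. For an integer $k\ge4$ set
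\[
q=k4^k,\qquad n=kq,\qquad w=2^{k-n}.
\]
Let $\mathcal B$ be the set of $(1/w)$-Lipschitz functions $\beta\colon[0,1]\to[-1,1]$ with $\beta(0)=\beta(1)=0$.

\begin{corollary}\label{cor:cell}
Let $\varphi$ be admissible on $[2^{-n},1]\times[0,1]$, and let $g$ be $1$-Lipschitz with $|\varphi(x,y)-g(y)|\le x$. Then
\[
P(\varphi)\ge n\Big(1-\frac{11}k-\sup_{\beta\in\mathcal B}\int_0^1\beta g'\,dy\Big).
\]
\end{corollary}
\begin{proof}
For $0\le l\le q$ divide $[0,1]$ into intervals of length $2^{-kl}$. Let $m_l$ be the function that equals the mean of $g'$ on each of them. By orthogonality, $\sum_l\|m_{l+1}-m_l\|_{L^2}^2\le1$. Call an interval $I$ of generation $l<q$ \emph{bad} if $\int_I|m_{l+1}-m_l|>2^{-k}|I|$. By the Cauchy--Schwarz inequality, the lengths of all bad intervals add up to at most $4^k$.

Suppose that $I$ is not bad, and let $t=2^{-k}|I|$. On $I$, the function $g$ differs from its affine interpolant by at most $t$ at the division points of the next generation, and hence by at most $2t$ everywhere. After subtracting a constant, we can apply Proposition \ref{prop:cell} in the variable $x+2t$, with $x_0=3t$ and with $k-2$ in place of $k$. It shows that the rectangle $[t,|I|]\times I$ contributes at least $\int_I(k(1-|m_l|)-9)\,dy$ to $P(\varphi)$. These rectangles have disjoint interiors, so
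\[
P(\varphi)\ge n-k\sum_{l<q}\|m_l\|_{L^1}-9q-k4^k .
\]
On each interval $I$ of generation $l$ choose $\beta=\operatorname{sign}(m_l)\min\{1,\dist(\cdot,\partial I)/w\}$. This gives $\|m_l\|_{L^1}\le\sup_{\mathcal B}\int\beta g'+2^{kl}w$. Since $\sum_{l<q}2^{kl}w\le2$ and $9q+k4^k+2k\le11q$, the claim follows.
\end{proof}

\subsubsection{The energy of the walls}

Keep $k$ and $n$ as above. For $r\in2^n\mathbb N$ let $r'=2^{-n}r$. A \emph{window} of size $r$ is a set $W=\{r',\dots,r-1\}\times J$, with $J=\{j_0,\dots,j_0+r-1\}$, at distance at least $3$ from $\HH\setminus\Lambda$. We write
\[
\bar b_j=\frac1{r'}\sum_{r'\le i<2r'}b_{i,j}.
\]

\begin{lemma}\label{lem:window}
Fix $k$, $\tau$ and $M$. If $\theta$ and $1/(r\theta)$ are sufficiently small, then for every window $W$ of size $r$ with $F_\theta(u,W)\le Mr\theta^3$ there is $\beta\in\mathcal B$ such that
\[
\Fw(u,W)\ge\frac43\theta^3n\Big(\Big(1-\frac{12}k\Big)r-\frac1\theta\sum_{j\in J}\beta\Big(\frac{j-j_0}r\Big)\bar b_j\Big).
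\]
\end{lemma}
\begin{proof}
Suppose that the claim fails along a sequence with $\theta\to0$ and $r\theta\to\infty$. We pass to subsequences without further mention.

\step{Step 1. Compactness.} Define $\phi_{i,j}$ on $W$ by adding the angles first up the column $r'$ and then along the row $j$. Then
\[
\phi_{i+1,j}-\phi_{i,j}=a_{i,j},\qquad\phi_{i,j+1}-\phi_{i,j}=b_{i,j}-2\pi\sum_{r'\le l<i}\mu_{l,j}.
\]
Regard $\hat\phi=\phi/(r\theta)$, $\hat a=a/\theta$ and $\hat b=b/\theta$ as piecewise constant functions of $(x,y)=(i,j-j_0)/r\in[2^{-n},1]\times[0,1]$. At most $CMr\theta^3$ vortex cells lie in $W$. On every column, the vorticity therefore contributes at most $CM\theta^2\to0$ to the variation of $\hat\phi$. Moreover, by \eqref{eq:coercive},
\[
\int(\hat a^2-1)^2+(\hat b^2-1)^2\le\frac{CM}{r\theta}\to0 .
\]
After subtracting its mean, $\hat\phi$ is thus bounded in $BV$ and converges in $L^1$ to a function $\varphi$. We have $(\hat a,\hat b)\rightharpoonup\nabla\varphi$ in $L^4$, and $|\partial_x\varphi|,|\partial_y\varphi|\le1$.

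\step{Step 2. Slicing.} At most $C\tau^{-4}Mr\theta^3=o(r)$ rows and columns of $W$ contain a core triple. By the Borel--Cantelli lemma we may assume that almost every horizontal and vertical line eventually carries no core triple. We may also assume that $\hat\phi\to\varphi$ in $L^1$ on almost every such line. Lemma \ref{lem:1d}, applied line by line, and Fatou's lemma show that $\varphi$ is admissible and that
\[
\tfrac43P(\varphi)\le\liminf\frac{\Fw(u,W)}{r\theta^3}.
\]

\step{Step 3. Contradiction.} Let $g(y)$ be the mean of $\varphi(\cdot,y)$ over $[2^{-n},2^{1-n}]$. Then $g$ is $1$-Lipschitz and $|\varphi-g|\le x$. For every $\beta\in\mathcal B$,
\[
\frac1{r\theta}\sum_{j\in J}\beta\Big(\frac{j-j_0}r\Big)\bar b_j\to\int_0^1\beta g'\,dy .
\]
By Corollary \ref{cor:cell}, an almost optimal $\beta$ eventually satisfies the asserted inequality. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:wall}
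Fix $\eta$, $\tau$ and $R$. If $\theta$ and $1/X$ are sufficiently small, then every $u\in\Sp$ with $F_\theta(u)\le2B$ satisfies
\[
\Fw(u)\ge\Big(1-\eta-\frac{2\pi\mathcal M_R(u)}{N\theta}\Big)B .
\]
\end{proposition}
\begin{proof}
Fix a large $k$, and let $M=nk$ and $L=\log_2X$.

\step{Step 1. Choice of the windows.} We use the sizes $r$ that are powers of $2^n$ and satisfy $r'\ge L^2/\theta$ and $r\le N/L$. Their number is at most $L/n$ and equals $(1+o(1))L/n$. For each size we take $(1+o(1))N/r$ disjoint intervals $J\subset[r,N-1-r]$ of length $r$. The resulting windows are pairwise disjoint, and their sizes add up to $(1+o(1))NL/n$.

We discard the windows with $F_\theta(u,W)>Mr\theta^3$. Their sizes add up to at most $2B/(M\theta^3)\le3NL/(nk)$. Lemma \ref{lem:window} applies to all remaining windows.

\step{Step 2. Stokes' formula.} Fix a size $r$. We join the functions from Lemma \ref{lem:window} for the remaining windows of this size and extend by zero. This gives a sequence $\beta_j\in[-1,1]$ with $|\beta_j-\beta_{j-1}|\le1/(wr)=2^{-k}/r'$. Let $\alpha_l$ be the fraction of the indices $i\in[r',2r')$ with $i>l$. The function $\zeta(l,j)=\alpha_l\beta_j$ is eventually a test function for $\mathcal M_R$, because $r'\ge L^2/\theta\to\infty$. By \eqref{eq:stokes}, summation by parts and \eqref{eq:horizontal},
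\begin{align*}
\sum_j\beta_j\bar b_j&=2\pi\mu[\zeta]-\sum_{l,j}\alpha_l(\beta_j-\beta_{j-1})a_{l,j}\\
&\le2\pi\mathcal M_R(u)+\frac{2^{-k}}{r'}\big(4\theta r'N+CNL\big)\le2\pi\mathcal M_R(u)+5\cdot2^{-k}N\theta .
\end{align*}

\step{Step 3. Conclusion.} Summing Lemma \ref{lem:window} over the remaining windows of all sizes gives
\[
\Fw(u)\ge\Big(1-\frac{15}k-5\cdot2^{-k}-o(1)-\frac{2\pi\mathcal M_R(u)}{N\theta}\Big)B .
\]
This proves the claim if $k$ is large enough in terms of $\eta$.
\end{proof}

\subsection{Conclusion}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $u$ be a minimizer. By Proposition \ref{prop:upper}, $F_\theta(u)\le(1+o(1))\min\{A,B\}$. Fix a small $\eta>0$, take $R$ and $\tau$ from Proposition \ref{prop:core}, and put $m=2\pi\mathcal M_R(u)/(N\theta)$. Propositions \ref{prop:core} and \ref{prop:wall} show that eventually
\begin{equation}\label{eq:final}
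\Fc(u)\ge(1-\eta)\,mA\qquad\text{and}\qquad\Fw(u)\ge(1-\eta-m)_+B .
\end{equation}
Adding the two estimates gives $F_\theta(u)\ge(1-\eta)^2\min\{A,B\}$. This proves \eqref{eq:sharp}.

Now assume $\delta\log_2(1/\eps)\to\lambda$. Since $\delta\log_2\delta\to0$, we have $B/A\to\lambda/\lambda_c$.

If $\lambda<\lambda_c$, we eliminate $m$ from \eqref{eq:final} and use $F_\theta(u)\le(1+o(1))B$. This gives
\[
\Big(1-\frac{B}{(1-\eta)A}\Big)\Fc(u)\le(\eta+o(1))B .
\]
The constant in \eqref{eq:Vcore} does not depend on $\eta$, so $\#V=o(B)$. As $B\le A\le C\sqrt\delta/\eps$, statement (i) follows.

If $\lambda>\lambda_c$, fix $\gamma\in(1,\lambda/\lambda_c)$. Dividing \eqref{eq:final} by $A$, we find
\[
1+o(1)\ge(1-\eta)m+\gamma(1-\eta-m),\qquad\text{that is,}\qquad m\ge\frac{\gamma(1-\eta)-1-o(1)}{\gamma-1+\eta}.
\]
Since $\#V\ge mN\theta/(2\pi)$ and $\eta$ is arbitrary, statement (ii) follows.
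\end{proof}

\end{document}
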